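\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pair}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of Widder's theorem for symmetric local Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
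\maketitle

\begin{abstract}
Eldredge and Saloff-Coste extended Widder's representation of
nonnegative solutions of the heat equation to local Dirichlet spaces
with a parabolic Harnack inequality.  We give a short proof of their
theorem, in which one elementary truncation inequality replaces the use
of energy measures, killed semigroups and the parabolic maximum
principle.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof of the version of Widder's theorem that
Eldredge and Saloff-Coste \cite{esc} established for symmetric, regular,
strictly local Dirichlet spaces.

The classical theorem says that a nonnegative temperature has an initial
state.  More precisely, if $u \ge 0$ solves the heat equation on $(0,T)
\times \R^n$ and $p$ is the Gaussian kernel, then
\[
  u(t,x) = P_t\nu(x) := \int p(t,x,y)\,\nu(dy)
\]
for exactly one positive Radon measure $\nu$.  Widder \cite{widder}
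proved this on the line in 1944, and Aronson \cite{aronson} treated weak
solutions of uniformly parabolic equations.  On other spaces, a
half-line for instance, heat can also come in from the boundary or from
infinity.  The formula then has to be amended to
\begin{equation}\label{rep}
  u(t,x) = P_t\nu(x) + h(t,x),
\end{equation}
where $h$ is a nonnegative solution that remains a solution when it is
continued by zero to times $t \le 0$.

A representation of this kind was obtained by Ancona and Taylor
\cite{ancona-taylor} in axiomatic potential theory, and in \cite{esc} for
local weak solutions on a Dirichlet space.  We know of no other proof in
the generality of \cite{esc}.  The plan there, which is modeled on
\cite{ancona-taylor}, is to subtract from $u$ the heat flow started from
a piece of $u(s)$, to bound the difference by the Harnack inequality, and
to let $s \downarrow 0$.  Nearly all of the work lies in three groups of
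auxiliary results.  The first shows that the heat semigroup gives the
smallest nonnegative solution.  Following Grigor'yan and Hu
\cite{grigoryan-hu}, it goes through semigroups killed outside open sets,
a parabolic maximum principle and an exhaustion theorem.  The second is a
Caccioppoli inequality, derived from the calculus of energy measures.
The third consists of a second notion of weak solution, used to extend
solutions backwards in time and to pass to limits.

We keep the plan, together with the uniqueness argument of \cite{esc},
and replace all three groups by one observation.  If $u \ge 0$ and $w$
has compact support in space, then so does $(w-u)^+$, which is therefore
a test function for $u$ as it stands.  Testing with it gives Lemma
\ref{truncation}.  When $w$ approximates $P_t f$, that lemma is the
minimality of the semigroup.  When $w$ is a bump function independent of
time, it is a Caccioppoli inequality.  The resulting bound holds in the
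Hilbert space in which solutions are defined, so limits can be taken
there directly.  The global and local forms of the theorem are then
proved together.  (The local form needs a correction to its statement,
which is explained in Section \ref{local-sec}.)

Testing with a positive part is Stampacchia's classical device.  The
chain rule that justifies it is also known, and the proof we include is
essentially the one in \cite[Section 2]{ado}.  Lemma \ref{truncation} is a
parabolic counterpart of the fact that truncation by an excessive
function does not increase energy; see \cite{ouhabaz,kajino}.  Theorems
of Widder type in other settings can be found in \cite{bpsv,hui-chou}.

\section{Local weak solutions}\label{def-sec}

Let $X$ be a separable, locally compact metric space with a positive
Radon measure $\mu$.  We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the
inner product and norm of $L^2 = L^2(X,\mu)$, and ``near $K$'' for ``on a
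neighborhood of $K$.''  Let $(\E,\D)$ be a symmetric, regular, strictly
local \textbf{Dirichlet form} on $L^2$, with semigroup $P_t$.  Put $\E(f)
= \E(f,f)$.  Then $\D$ is a separable Hilbert space with $\norm{f}_\D^2 =
\E(f) + \norm{f}^2$.  As usual $\D \subset L^2 \subset \D^*$, and
$\pair{\cdot}{\cdot}$ denotes the pairing of $\D^*$ with $\D$.

The Markov property, regularity and locality will be used only in the
following standard forms \cite{fot}.
\begin{itemize}
\item[(D1)] If $f \in \D$, then $f^+ \in \D$ and $\E(f^+) \le \E(f,f^+)$.
  In particular $\norm{f^+}_\D \le \norm{f}_\D$.
\item[(D2)] $\D \cap C_c(X)$ is dense in $\D$.  If $K$ is a compact subset
  of an open set $V$, there is $w \in \D \cap C_c(V)$ with $0 \le w \le
  1$ and $w = 1$ near $K$.
\item[(D3)] If $g \in \D$ vanishes outside a compact set $K$ and $f \in
  \D$ vanishes near $K$, then $\E(f,g) = 0$.
\end{itemize}

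For a compact interval $J = [a,b]$, let $\W(J)$ be the Hilbert space of
those $v \in L^2(J;\D)$ whose time derivative $v'$ lies in $L^2(J;\D^*)$.
It embeds continuously in $C(J;L^2)$ and contains $C^1(J;\D)$ as a dense
subspace \cite[\S 25]{wloka}.  By (D2) and Weierstrass approximation, the
polynomials in $t$ with coefficients in $\D \cap C_c(X)$ are dense as
well.  The \textbf{heat operator} is the bounded linear map $H : \W(J)
\to L^2(J;\D^*)$ given by
\[
  \pair{Hv(t)}{g} = \pair{v'(t)}{g} + \E(v(t),g), \qquad g \in \D.
\]
If $f \in L^2$, the spectral theorem shows that $v(t) = P_{t-a}f$ belongs
to $\W(J)$ and that $Hv = 0$.

\begin{definition}\label{lws}
  A function $v \in \W(J)$ is \textbf{caloric on} a compact set $K
  \subset X$ if, for a.e.\ $t \in J$, we have $\pair{Hv(t)}{g} = 0$ for
  all $g \in \D$ vanishing outside $K$.  Let $I$ be an open interval and
  $U \subset X$ an open set.  A function $u$ on $I \times U$ is a
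  \textbf{local weak solution} if, for every compact interval $J \subset
  I$ and compact $K \subset U$, it agrees a.e.\ on $J \times K$ with an
  element of $\W(J)$ that is caloric on $K$.
\end{definition}

In \cite{esc} the equation is integrated in time against test functions.
This defines the same class, as one sees by testing with $\theta(t) g$,
where $\theta$ is smooth and compactly supported and $g$ runs through a
countable dense set of the admissible functions.

We always use the version of $u$ that is continuous from $I$ to
$L^2_\loc(U)$.  Relations between such functions, and pointwise limits of
them, are understood to hold for every $t$ and $\mu$-a.e.\ $x$.

The functions caloric on $K$ form a closed subspace of $\W(J)$.  Also, if
$v \in \W([s,b])$ is caloric on $K$ and $v(s) = 0$, then $v(t) = \int_s^t
v'$ in $\D^*$.  The extension of $v$ by zero therefore lies in
$\W([a,b])$ for every $a < s$, and is still caloric on $K$.

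\section{Assumptions}\label{ass-sec}

We work under the hypotheses of \cite[Section 3]{esc}, which we now
recall.  Many spaces that satisfy them are described in \cite[Section
4]{esc}.

\begin{assumption}\label{space}
  The setting is that of Section \ref{def-sec}, with $X$ connected and
  locally connected and with $\supp \mu = X$.
\end{assumption}

\begin{assumption}[Parabolic Harnack inequality]\label{harnack}
  Given a compact subset $K$ of a connected open set $V$, and times
  $a<b<c<d$ in an open interval $I$, there is $C < \infty$ such that all
  nonnegative local weak solutions $u$ on $I \times V$ obey
  \[
    \esssup_{[a,b]\times K} u \le C \essinf_{[c,d] \times K} u .
  \]
\end{assumption}

By restriction and translation in time, it is equivalent to require this
for intervals $I = (0,T)$.

\begin{assumption}\label{kernel}
  The operators $P_t$ have an integral kernel $p(t,x,y)$ that is
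  continuous on $(0,\infty)\times X \times X$.
\end{assumption}

The kernel is then nonnegative and symmetric in $x$ and $y$.  For a
positive measure $\nu$ we put $P_t\nu(x) = \int p(t,x,y)\,\nu(dy)$.  For
$f \in C_c(X)$ we define $P_tf(x)$ everywhere by means of the kernel, so
that it is continuous in $(t,x)$.

\begin{assumption}\label{pointwise}
  $\lim_{t \downarrow 0} P_t f(x) = f(x)$ for all $f \in C_c(X)$ and all
  $x \in X$.
\end{assumption}

\begin{definition}
  Let $K$ be a compact subset of an open set $U$.  A \textbf{nice cutoff
  function} for $K$ inside $U$ is a function $\psi : X \to [0,1]$ with
  compact support in $U$, such that $\psi = 1$ near $K$ and $\psi \D
  \subset \D$.  The set $U$ is \textbf{nice} if each of its compact
  subsets has such a function.
\end{definition}

In \cite{esc} one only asks that $\psi = 1$ on $K$.  Since $K$ can be
enlarged, the nice sets are the same.

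\begin{assumption}\label{nice}
  $X$ is nice.
\end{assumption}

This is implied by the last hypothesis of \cite{esc}, namely that $X$ is
an increasing union of precompact, connected, nice open sets.

By the closed graph theorem, multiplication by a nice cutoff function
$\psi$ is bounded on $\D$.  By duality it is bounded on $\D^*$, and hence
on $\W(J)$, with $\pair{(\psi v)'}{g} = \pair{v'}{\psi g}$.  If $\psi = 1$
near $K$ and $v$ is caloric on $K$, this formula and (D3) show that $\psi
v$ is caloric on $K$.  Consequently, if $u$ is a local weak solution on
$I \times U$ and $\psi$ is a nice cutoff function for $K$ inside $U$,
then $\psi u$ lies in $\W(J)$ and is caloric on $K$, for every compact
interval $J \subset I$.

\section{Properties of nonnegative solutions}

This section contains the truncation inequality and its two
consequences.

\begin{lemma}[Truncation inequality]\label{truncation}
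  Let $J = [a,b]$, let $K \subset X$ be compact, and let $v, w \in
  \W(J)$.  Suppose that $v$ is nonnegative on $J \times X$ and caloric on
  $K$, and that $w$ vanishes outside $J \times K$.  Then $z = (w-v)^+$
  satisfies
  \[
    \norm{z(b)}^2 + \int_a^b \E(z)\,dt
    \le e^{b-a} \left( \norm{z(a)}^2
      + \int_a^b \norm{Hw}_{\D^*}^2\,dt \right).
  \]
\end{lemma}

\begin{proof}
  We first check the chain rule
  \begin{equation}\label{chain}
    \norm{y^+(t)}^2 - \norm{y^+(a)}^2 = 2\int_a^t \pair{y'}{y^+}\,dr,
    \qquad y \in \W(J),\ t \in J.
  \end{equation}
  It holds for $y \in C^1(J;\D)$, because $f \mapsto \norm{f^+}^2$ is a
  $C^1$ function on $L^2$ with gradient $2f^+$.  In general, take $y_n
  \in C^1(J;\D)$ with $y_n \to y$ in $\W(J)$.  The functions $y_n^+$
  converge to $y^+$ in $C(J;L^2)$ and are bounded in $L^2(J;\D)$ by (D1),
  so they converge weakly in the latter space.  As $y_n' \to y'$ strongly
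  in $L^2(J;\D^*)$, identity \eqref{chain} passes to the limit.

  Now let $y = w - v$.  Since $v \ge 0$, the function $z(t) = y^+(t)$
  vanishes outside $K$, so $\pair{Hv}{z} = 0$ for a.e.\ $t$.  By
  \eqref{chain} and (D1),
  \[
    \frac{d}{dt}\norm{z}^2 + 2\E(z)
    \le 2\pair{Hy}{z} = 2\pair{Hw}{z}
    \le \norm{Hw}_{\D^*}^2 + \E(z) + \norm{z}^2 .
  \]
  Move the last two terms to the left, multiply by $e^{b-t}$, and
  integrate over $J$.
\end{proof}

Our first choice of $w$ makes the right side small.

\begin{proposition}[Minimality]\label{minimal}
  Let $u$ be a nonnegative local weak solution on $(0,T)\times X$, and
  let $0<s<t<T$.  If $f \in L^2$ and $f \le u(s)$, then $P_{t-s}f \le
  u(t)$.
\end{proposition}

\begin{proof}
  Let $J = [s,t]$ and $w(r) = P_{r-s}f$.  By the density noted in Section
  \ref{def-sec}, there are $w_n \to w$ in $\W(J)$ such that $w_n$
  vanishes outside $J \times K_n$ for some compact $K_n$.  Let $\psi_n$
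  be a nice cutoff function for $K_n$.  Then $(w_n - \psi_n u)^+ = (w_n -
  u)^+$, and Lemma \ref{truncation} with $v = \psi_n u$ gives
  \[
    \norm{(w_n(t) - u(t))^+}^2 \le e^{t-s}\left( \norm{w_n(s) - f}^2
      + \int_s^t \norm{Hw_n}_{\D^*}^2\,dr \right).
  \]
  The right side tends to $0$, because $w(s) = f$ and $Hw = 0$.  Since
  $w_n(t) \to w(t)$ in $L^2$, we conclude that $(w(t) - u(t))^+ = 0$.
\end{proof}

Our second choice of $w$ lies above the solution on the region of
interest.

\begin{proposition}[Caccioppoli-type inequality]\label{caccioppoli}
  Let $\psi$ be a nice cutoff function, $K_1$ a compact neighborhood of
  $\supp\psi$, and $J$ a compact interval.  There is $C < \infty$ such
  that every nonnegative $v \in \W(J)$ that is caloric on $K_1$ satisfies
  \[
    \norm{\psi v}_{\W(J)} \le C \esssup_{J \times K_1} v .
  \]
\end{proposition}

\begin{proof}
  By homogeneity we may suppose that $v \le 1$ on $J \times K_1$.  Use
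  (D2) to fix $w \in \D$ with $0 \le w \le 1_{K_1}$ and $w = 1$ near
  $\supp\psi$, and regard it as constant in time.  Since $z = (w-v)^+$
  satisfies $0 \le z \le w$, Lemma \ref{truncation} bounds $z$ in
  $L^2(J;\D)$ independently of $v$.  The same is then true of $q = w - z
  = v \wedge w$.  Now $q = v$ near $\supp\psi$.  Hence $\psi v = \psi q$
  and, by (D3), for a.e.\ $t$ and all $g \in \D$,
  \[
    \pair{(\psi v)'}{g} = \pair{v'}{\psi g} = -\E(v,\psi g)
    = -\E(q,\psi g).
  \]
  So $\norm{\psi v(t)}_\D$ and $\norm{(\psi v)'(t)}_{\D^*}$ are both at
  most $C_\psi \norm{q(t)}_\D$, where $C_\psi$ is the norm of
  multiplication by $\psi$ on $\D$.  Squaring and integrating over $J$
  gives the result.
\end{proof}

\section{Widder's theorem}

We can now prove the representation \eqref{rep}.  The case $U = X$ of the
following statement is the global theorem of \cite[Section 6]{esc}, and
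the case of precompact $U$ is its local version.

\begin{theorem}[Widder's theorem]\label{widder}
  Suppose that Assumptions \ref{space}--\ref{nice} hold.  Let $u$ be a
  nonnegative local weak solution on $(0,T)\times X$, and let $U$ be $X$
  or any other connected, nice open set.  Then there is exactly one pair
  $(\nu,h)$, where $\nu$ is a positive Radon measure on $U$ and $h$ is a
  nonnegative local weak solution on $(-\infty,T)\times U$ vanishing for
  $t \le 0$, such that
  \[
    u(t) = P_t\nu + h(t) \quad \text{on } U, \qquad 0<t<T .
  \]
  Moreover, $u(t)\mu \to \nu$ vaguely on $U$ as $t \downarrow 0$, and
  $\nu$ is finite if $U$ is precompact.
\end{theorem}

\begin{proof}
  \emph{The measure $\nu$.}  Given $y \in X$, choose $0 \le f \in C_c(X)$
  with $f(y) > 1$.  By Assumption \ref{pointwise}, $P_\tau f(y) > 1$ for
  some $\tau \in (0,T)$.  By continuity, $y$ has a compact neighborhood
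  $N$ on which $P_{\tau-s}f \ge 1$ for all small $s > 0$.  For these $s$,
  Proposition \ref{minimal} gives
  \[
    \int_N u(s)\,d\mu \le \bigl(1_N u(s), P_{\tau-s}f\bigr)
    = \bigl(P_{\tau-s}[1_N u(s)], f\bigr)
    \le \int u(\tau) f\,d\mu < \infty .
  \]
  Thus the mass of $u(s)\mu$ on any compact subset of $X$ stays bounded
  as $s \downarrow 0$.  Choose $s_j \downarrow 0$ such that $u(s_j)\mu$
  converges vaguely on $U$, and call the limit $\nu$.  It is finite if
  $U$ is precompact.

  \medskip
  \emph{The function $h$.}  Choose $\chi_k \in C_c(U)$ with $0 \le \chi_k
  \uparrow 1_U$, such that on each compact subset of $U$ we have $\chi_k
  = 1$ for large $k$.  Put
  \[
    h_{k,j}(t) =
    \begin{cases}
      u(t) - P_{t-s_j}[\chi_k u(s_j)], & s_j < t < T, \\
      0, & t \le s_j .
    \end{cases}
  \]
  By Proposition \ref{minimal}, $0 \le h_{k,j}(t) \le u(t)$ for $t>0$.
  For fixed $t > 0$ and $x$, we have $p(t-s_j,x,\cdot) \to p(t,x,\cdot)$
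  uniformly on $\supp\chi_k$, so $P_{t-s_j}[\chi_k u(s_j)](x) \to
  P_t[\chi_k\nu](x)$ as $j \to \infty$.  In turn $P_t[\chi_k \nu]
  \uparrow P_t\nu$.  Therefore the pointwise limit
  \begin{equation}\label{h-def}
    h = \lim_{k \to \infty} \lim_{j \to \infty} h_{k,j}
  \end{equation}
  exists, is nonnegative, vanishes for $t \le 0$, and equals $u(t) -
  P_t\nu$ for $t>0$.

  \medskip
  \emph{$h$ is a local weak solution.}  Fix a nonempty compact $K \subset
  U$ and times $a<0<b<c<d<T$, and let $J = [a,b]$.  Choose in turn a nice
  cutoff function $\psi$ for $K$ inside $U$, a compact neighborhood $K_1
  \subset U$ of $\supp\psi$, a connected open set $V \supset K_1$ with
  compact closure in $U$,\footnote{The connected open sets that contain a
  given point and have compact closure in $U$ are stable under finite
  unions.  Their union is open, and it is closed in $U$ by local
  connectedness and local compactness.  So they cover $U$, and one of
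  them contains $K_1$.} and a nice cutoff function $\psi_1$ for
  $\overline{V}$ inside $U$.  Consider only those $k$ for which $\chi_k =
  1$ on $\supp\psi_1$.

  For $t \ge s_j$, the function $\psi_1\bigl(u(t) - P_{t-s_j}[\chi_k
  u(s_j)]\bigr)$ is caloric on $\overline V$, and it vanishes at $t =
  s_j$.  Its extension by zero, which is $\psi_1 h_{k,j}$, therefore
  belongs to $\W$ and is caloric on $\overline V$ over every compact
  subinterval of $(-\infty,T)$.  In particular $h_{k,j}$ is a nonnegative
  local weak solution on $(-\infty,T)\times V$, and Assumption
  \ref{harnack} gives
  \[
    \esssup_{J\times K_1} h_{k,j}
    \le C \essinf_{[c,d]\times K_1} h_{k,j}
    \le C \essinf_{[c,d]\times K_1} u < \infty .
  \]
  By Proposition \ref{caccioppoli} with $v = \psi_1 h_{k,j}$, there is an
  $R$, independent of $k$ and $j$, such that all the functions $\psi
  h_{k,j}$ lie in
  \[
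    B = \{ v \in \W(J) : v \text{ is caloric on } K
    \text{ and } \norm{v}_{\W(J)} \le R \}.
  \]
  This is a closed ball in a Hilbert space.  So every sequence in $B$ has
  a subsequence that converges to an element of $B$ weakly in $\W(J)$,
  hence weakly in $L^2$ at each time.  Weak and a.e.\ limits in $L^2$
  agree when both exist, so $B$ is closed under pointwise limits of
  sequences.  Applying this to the two limits in \eqref{h-def}, we get
  $\psi h \in B$.  As $K$, $a$ and $b$ were arbitrary, $h$ is a local
  weak solution on $(-\infty,T)\times U$.

  \medskip
  \emph{Uniqueness.}  Here we argue as in \cite{esc}.  If $\eta$ is a
  positive Radon measure on $U$ and $0 \le f \in C_c(U)$, then Assumption
  \ref{pointwise}, Fatou's lemma and the symmetry of $p$ give
  \begin{equation}\label{fatou}
    \int f\,d\eta \le \liminf_{j \to \infty} \int P_{s_j} f\,d\eta
    = \liminf_{j\to\infty} \int f\, P_{s_j}\eta\,d\mu .
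  \end{equation}
  Let $(\tilde\nu,\tilde h)$ be a second pair.  Since $P_{s_j}\tilde\nu
  \le u(s_j)$ on $U$, \eqref{fatou} shows that $\tilde\nu \le \nu$.  The
  positive measure $\eta = \nu - \tilde\nu$ then satisfies $P_t\eta =
  \tilde h(t) - h(t) \le \tilde h(t)$ on $U$.  But $\tilde h(t) \to \tilde
  h(0) = 0$ in $L^2_\loc(U)$ as $t \downarrow 0$, so \eqref{fatou} forces
  $\eta = 0$.  Hence $\tilde\nu = \nu$ and $\tilde h = h$.

  Finally, $(s_j)$ could have been extracted from any sequence decreasing
  to $0$, and by uniqueness the limit is always $\nu$.  So $u(t)\mu \to
  \nu$ vaguely on $U$.
\end{proof}

\section{A remark on the local version}\label{local-sec}

The local theorem in \cite[Section 6]{esc} is worded differently from
Theorem \ref{widder} in two respects.  First, $\nu$ is said there to be
supported on $U$.  This must be read as $\nu(X \setminus U) = 0$, as we
have done, since on $\R$ the heat flow of a point mass on $\partial U$
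could otherwise be assigned to either term of \eqref{rep}.

Second, $u$ is only required to be a nonnegative solution on $(0,T)
\times W$, for some neighborhood $W$ of $\overline U$.  The proof in
\cite{esc} appeals to minimality, which needs $W = X$, and without that
condition the statement is false.

\begin{example}
  Let $X = \R$ and $\E(f) = \int |f'|^2\,dx$, so that $p(t,x,y) = (4\pi
  t)^{-1/2} e^{-(x-y)^2/4t}$.  Take $T = 3$, $U = (-1,1)$, $W =
  (-\pi/2,\pi/2)$ and $u(t,x) = e^{-t}\cos x$, which is a positive
  solution on $(0,T) \times W$.  Suppose that $u = P_t\nu + h$ on $(0,T)
  \times U$, with $\nu$ and $h$ as in Theorem \ref{widder}.  Then $\nu$ is
  finite, because $P_1\nu \le u(1)$ on $U$.  Letting $t \downarrow 0$
  shows that $\nu(dx) = \cos x\,dx$ on $U$.  For every $x \in U$ it
  follows that
  \[
    P_2\nu(x) \ge (8\pi)^{-1/2} e^{-1/2} \cdot 2\sin 1
    > \tfrac15 > e^{-2} \ge u(2,x),
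  \]
  which contradicts $h \ge 0$.
\end{example}

The local theorem should therefore be stated with $W = X$, and in that
form it is contained in Theorem \ref{widder}.  This is also the only form
in which \cite{esc} uses it, so the global theorem and its applications
are unaffected.

\begin{thebibliography}{99}

\bibitem{ancona-taylor}
A.~Ancona and J.~C. Taylor.
Some remarks on Widder's theorem and uniqueness of isolated singularities
for parabolic equations.
In \emph{Partial Differential Equations with Minimal Smoothness and
Applications}, IMA Vol. Math. Appl. 42, pages 15--23. Springer, 1992.

\bibitem{ado}
W.~Arendt, D.~Dier, and E.~M. Ouhabaz.
Invariance of convex sets for non-autonomous evolution equations governed
by forms.
\emph{J. London Math. Soc.} 89 (2014), 903--916. arXiv:1303.1167.

\bibitem{aronson}
D.~G. Aronson.
Non-negative solutions of linear parabolic equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)} 22 (1968), 607--694.
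Addendum, 25 (1971), 221--228.

\bibitem{bpsv}
B.~Barrios, I.~Peral, F.~Soria, and E.~Valdinoci.
A Widder's type theorem for the heat equation with nonlocal diffusion.
arXiv:1302.1786.

\bibitem{esc}
N.~Eldredge and L.~Saloff-Coste.
Widder's representation theorem for symmetric local Dirichlet spaces.
\emph{J. Theoret. Probab.} 27 (2014), 1178--1212.
References in the text are to the version arXiv:1204.1926.

\bibitem{fot}
M.~Fukushima, Y.~Oshima, and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}.
Second edition, de Gruyter, 2011.

\bibitem{grigoryan-hu}
A.~Grigor'yan and J.~Hu.
Off-diagonal upper estimates for the heat kernel of the Dirichlet forms
on metric spaces.
\emph{Invent. Math.} 174 (2008), 81--126.

\bibitem{hui-chou}
K.~M. Hui and K.-S. Chou.
Nonnegative solutions of the heat equation in a cylindrical domain and
Widder's theorem. arXiv:2210.10954.

\bibitem{kajino}
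N.~Kajino.
Equivalence of recurrence and Liouville property for symmetric Dirichlet
forms. arXiv:1703.08943.

\bibitem{ouhabaz}
E.~M. Ouhabaz.
Invariance of closed convex sets and domination criteria for semigroups.
\emph{Potential Anal.} 5 (1996), 611--625.

\bibitem{widder}
D.~V. Widder.
Positive temperatures on an infinite rod.
\emph{Trans. Amer. Math. Soc.} 55 (1944), 85--95.

\bibitem{wloka}
J.~Wloka.
\emph{Partial Differential Equations}.
Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
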